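# Two noncompact Myers theorems from the second variation formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sormani and Wei proved two finiteness theorems for the fundamental group of an open manifold, one using Bishop–Gromov volume comparison and the other using the Cheeger–Gromoll splitting theorem. We prove both by taking the Laplacian of a sum of radial functions at its minimum. The only curvature input is the second variation formula, as in Myers' theorem. We also show that the formulations in their introduction need correction, and we prove the corrected forms.

## 1. Introduction

Let $M$ be a connected complete Riemannian $n$-manifold with universal cover $X$ and deck group $\Gamma=\pi_1(M)$. Fix $p\in X$ and put $\rho(x)=d(x,\Gamma p)$. The *length* of $g\in\Gamma$ and, for noncompact $M$, its *rescaled length at infinity* are
$$
L(g)=\inf_{x\in X}d(x,gx),\qquad
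L_\infty(g)=\liminf_{\rho(x)\to\infty}\frac{d(x,gx)}{\rho(x)} .
$$
For $\delta>0$, let $\Gamma_\delta$ be the subgroup generated by the elements with $L_\infty(g)<2\delta$. In [SW], $L_\infty$ and $\Gamma_\delta$ are written $L^\infty_{rs}$ and $\pi^\infty_{rs}(M,\delta)$.

### Known results

The main finiteness theorem of Sormani and Wei, and its companion for positive Ricci curvature, are as follows.

**(I)** [SW, Theorem 7.13] If $M$ is noncompact, $\mathrm{Ric}\ge0$ and $\Gamma_\delta$ is trivial, then $|\Gamma|<2(1+2/\delta)^n$.

**(II)** [SW, Theorem 1.1] If $\mathrm{Ric}>0$, only finitely many elements of $\Gamma$ attain their length in a given compact subset of $X$.

They prove (I) by a volume count in the style of Milnor [M], using the Bishop–Gromov theorem. They prove (II) by constructing a line as a limit of segments and applying the splitting theorem [CG]. I know of no later proof of either result. Recent work still derives the closely related escape of minimal loops from the splitting theorem [NPZ, §2].

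### What is proved here

**Theorem A.** *If $M$ is noncompact and $\mathrm{Ric}\ge 0$, then for every $\delta>0$,*
$$
[\Gamma:\Gamma_\delta]\le(1+2/\delta)^n .
$$

**Theorem B.** *If $\mathrm{Ric}\ge0$ on $X$ and $\mathrm{Ric}>0$ on a compact set $K\subset X$, then only finitely many $g\in\Gamma$ attain $L(g)$ at a point of $K$.*

These contain (I) and (II). The main contribution is their proof, given in full in §§2–4.

The count in [SW] is short once the Bishop–Gromov theorem is granted, so the simplification lies in removing that theorem. We need no comparison of volume elements, no integration in polar coordinates up to the cut locus, and no monotonicity of volume ratios. A second derivative test at one point replaces them, with no loss in the constant. The same test replaces both the limiting argument and the splitting theorem in (II). We treat smooth manifolds only, and not the extension to metric measure spaces mentioned in a remark of [SW].

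### The formulations in the introduction of [SW]

Statements (I) and (II) are what the arguments of [SW] establish. Their introduction words them differently.

* Theorem 1.2 of [SW] is presented as a consequence of (I). It asserts that $\Gamma$ is finite if the rescaled slipping group is trivial and the rescaled covering spectrum has positive infimum. As worded this is false, even with the intended hypothesis $\mathrm{Ric}\ge0$. In §5 we prove the corrected statement and give a counterexample to the literal one.
* Theorem 1.1 of [SW] takes the compact set in $M$, and its proof fixes a lift to $X$. Without that choice one must count conjugacy classes, as we also show in §5.

### Credit

Upper support functions for the distance are due to Calabi [C]. The radial function in Lemma 2 is, up to sign and normalization, the comparison function of Abresch and Gromoll [AG] with its pole capped. The inequality in Lemma 2 is Gromov's packing bound [G]; I have not seen the proof given here elsewhere. Counting the orbit of a distant point, and recentring a shortest closed geodesic, are ideas from [SW]. The use of second variation to exclude lines when $\mathrm{Ric}>0$ appears in Gromoll and Meyer [GM].

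## 2. Second variation

The following lemma is standard. We include its proof because it is the only place where curvature is computed.

**Lemma 1.** *Let $\gamma:[0,1]\to X$ be a minimizing geodesic from $x$ to $y$, possibly constant. There is a smooth function $h\ge d(x,\cdot)^2$ defined near $y$ such that, at $y$,*
$$
h=d(x,y)^2,\qquad |\nabla h|^2=4h,\qquad
\Delta h=2n-2\int_0^1t^2\,\mathrm{Ric}(\gamma',\gamma')\,dt .
$$

*Proof.* For $v\in T_yX$, let $V$ be the parallel field along $\gamma$ with $V(1)=v$. The curve $c_v(t)=\exp_{\gamma(t)}(tV(t))$ joins $x$ to $\exp_yv$. For small $v$ define
$$
h(\exp_yv)=\int_0^1|c_v'|^2\,dt .
$$
By Cauchy–Schwarz, $h\ge d(x,\cdot)^2$, with equality at $y$. The variation $s\mapsto c_{sv}$ has variation field $tV$, and its transversal curves are geodesics. The first and second variation formulas therefore give
$$
dh(v)=2\langle\gamma'(1),v\rangle,\qquad
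\operatorname{Hess}h(v,v)=2|v|^2-2\int_0^1t^2\langle R(V,\gamma')\gamma',V\rangle\,dt .
$$
Take the norm of the first and the trace of the second. ∎

## 3. Proof of Theorem A

**Lemma 2.** *Suppose $\mathrm{Ric}\ge0$ and $0<s<R$. If $x_1,\dots,x_N\in X$ satisfy*
$$
2s<d(x_i,x_j)<R-s\qquad(i\ne j),
$$
*then $N\le(R/s)^n$.*

*Proof.* Rescale so that $s=1$. Define a nondecreasing concave $C^1$ function $f$ on $[0,\infty)$ by $f(0)=0$ and
$$
f'(q)=\begin{cases}
1-R^{-n},& q\le1,\\
q^{-n/2}-R^{-n},&1\le q\le R^2,\\
0,&q\ge R^2 .
\end{cases}
$$
The function $u=\sum_i f\big(d(x_i,\cdot)^2\big)$ equals $Nf(R^2)$ outside the union of the open balls $B(x_i,R)$, and is smaller at $x_1$. Hence it attains its minimum at a point $y$ of that union.

Put $d_i=d(x_i,y)$, and let $h_i$ be given by Lemma 1 for $x_i$ and $y$. Let $f_i=f$ if $1<d_i<R$. Otherwise let $f_i$ be the tangent line to $f$ at $d_i^2$, which lies above $f$ by concavity. Then $\sum f_i(h_i)$ is smooth near $y$, is at least $u$, and equals $u$ at $y$. So its Laplacian at $y$ is nonnegative.

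On the other hand, Lemma 1 gives, at $y$,
$$
\Delta\big(f_i(h_i)\big)\le 2n f_i'(d_i^2)+4d_i^2f_i''(d_i^2)
=2n\cdot\begin{cases}
1-R^{-n},&d_i\le1,\\
-R^{-n},&1<d_i<R,\\
0,&d_i\ge R .
\end{cases}
$$
Summing over $i$, we obtain
$$
\#\{i:d_i<R\}\le R^n\,\#\{i:d_i\le1\}.
$$
The left side is positive, so some $d_i\le1$. The hypothesis on the distances then forces $1<d_j<R$ for every $j\ne i$. The inequality now reads $N\le R^n$. ∎

*Proof of Theorem A.* Since $M$ is complete and noncompact, it has a point at each distance $r>0$ from the image of $p$. Let $x_r$ be a lift of this point nearest to $p$, so that $d(x_r,p)=\rho(x_r)=r$.

Let $g_1,\dots,g_N$ lie in distinct left cosets of $\Gamma_\delta$, and fix $0<\varepsilon<\delta$. For $i\ne j$ we have $g_i^{-1}g_j\notin\Gamma_\delta$, so $L_\infty(g_i^{-1}g_j)\ge2\delta$. Thus, for large $r$ and all $i\ne j$,
$$
2(\delta-\varepsilon)r<d(g_ix_r,g_jx_r)\le2r+d(g_ip,g_jp)<(2+\varepsilon)r .
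$$
Lemma 2, with $s=(\delta-\varepsilon)r$ and $R=(2+\delta)r$, gives
$$
N\le\Big(\frac{2+\delta}{\delta-\varepsilon}\Big)^n .
$$
Let $\varepsilon\to0$. ∎

## 4. Proof of Theorem B

Choose $r,\kappa>0$ such that $\mathrm{Ric}\ge\kappa$ on the $r$-neighbourhood of $K$. Suppose that $y\in K$ and $d(y,gy)=L(g)=2a$, with $a\ge r$.

Let $x_1$ be the midpoint of a minimizing geodesic from $y$ to $gy$, and put $x_2=g^{-1}x_1$. Both points are at distance $a$ from $y$, and $d(x_1,x_2)\ge L(g)=2a$. By the triangle inequality,
$$
d(x_1,\cdot)^2+d(x_2,\cdot)^2\ge\tfrac12d(x_1,x_2)^2\ge2a^2,
$$
with equality at $y$. Hence the sum $h_1+h_2$ of the corresponding functions from Lemma 1 has a local minimum at $y$, and
$$
0\le\Delta(h_1+h_2)(y)\le4n-4\kappa a^2\int_{1-r/a}^1t^2\,dt\le4n-\tfrac43\kappa ra .
$$
So every $g$ that attains its length in $K$ moves a point of $K$ by at most $\max\{2r,\ 6n/(\kappa r)\}$. Since $\Gamma$ acts properly discontinuously, there are only finitely many such $g$. ∎

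## 5. Complements

Nothing in this section is needed for Theorems A and B.

### 5.1. The spectral formulation

The *rescaled covering spectrum* and the *rescaled slipping group* of [SW] are
$$
\Sigma=\{\delta>0:\Gamma_{\delta'}\ne\Gamma_\delta\text{ for all }\delta'>\delta\},
\qquad
\Gamma_0=\langle g:L_\infty(g)=0\rangle .
$$
Theorem 1.2 of [SW] becomes correct when $\Gamma_0$ is replaced by
$$
\Gamma_{0+}=\bigcap_{\delta>0}\Gamma_\delta ,
$$
the rescaled analogue of their *universal* slipping group.

**Corollary C.** *Suppose $M$ is noncompact, $\mathrm{Ric}\ge0$, and $\Sigma\subset[\delta,\infty)$ for some $\delta>0$. Then $[\Gamma:\Gamma_{0+}]\le(1+2/\delta)^n$. In particular, $\Gamma$ is finite if $\Gamma_{0+}$ is trivial.*

*Proof.* Suppose $\Gamma_\varepsilon\ne\Gamma_\delta$ for some $0<\varepsilon<\delta$. Then
$$
\tau=\tfrac12\inf\{L_\infty(g):g\notin\Gamma_\varepsilon\}
$$
lies in $[\varepsilon,\delta)$. By the definition of $\tau$, we have $\Gamma_\tau=\Gamma_\varepsilon\ne\Gamma_{\tau'}$ for all $\tau'>\tau$. Thus $\tau\in\Sigma$, a contradiction. Hence $\Gamma_{0+}=\Gamma_\delta$, and Theorem A applies. ∎

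The replacement is necessary. The following example is modelled on Wilking's $\mathrm{Pin}(2)$ example in the appendix of [SW].

**Proposition D.** *There is a complete noncompact $8$-manifold of nonnegative sectional curvature with $\Gamma_0$ trivial, $\Sigma=\{1/\sqrt2\}$, and $\Gamma$ infinite.*

*Proof.* In the unit quaternions $S^3\subset\mathbb H$, consider the groups
$$
H=\{\pm e^{im}:m\in\mathbb Z\},\qquad\Gamma=H\cup Hj .
$$
Since $\pi$ is irrational, the elements $\pm e^{im}$ are distinct and dense in the unit circle of $\mathbb C$. Let $\Gamma$ act on the Riemannian product $X=S^3\times\mathbb R\times\mathbb H$ by
$$
g(w,t,v)=\begin{cases}
(gw,\ m+t,\ gv),&g=\pm e^{im},\\
(gw,\ m-t,\ gv),&g=\pm e^{im}j .
\end{cases}
$$
The relations $je^{im}=e^{-im}j$ and $j^2=-1$ show that this is an action. It is isometric, it is free because of the first factor, and it is properly discontinuous because of the second. So $M=X/\Gamma$ is complete, has nonnegative sectional curvature, and has the infinite fundamental group $\Gamma$.

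Take $p=(1,0,0)$. At $x=(w,t,v)$ we have
$$
|v|\le\rho(x)\le|v|+\pi+1,\qquad d(x,gx)\ge|g-1|\,|v| .
$$
In particular $M$ is noncompact. At $x=(1,0,v)$ we also have $d(x,gx)\le|g-1|\,|v|+\pi+|m|$. Therefore
$$
L_\infty(g)=|g-1| ,
$$
and $\Gamma_0$ is trivial.

By density, any element of $H$ is joined to $1$ by a finite chain in $H$ with steps shorter than $2\delta$. Since $|a^{-1}b-1|=|b-a|$ for unit quaternions, this gives $H\subset\Gamma_\delta$ for every $\delta>0$. Every $g\in Hj$ is purely imaginary, so $|g-1|=\sqrt2$. Hence $\Gamma_\delta=H$ for $\delta\le1/\sqrt2$ and $\Gamma_\delta=\Gamma$ for $\delta>1/\sqrt2$. ∎

The definition of $L_\infty$ in [SW] does not specify which lift of a point of $M$ is used. We have allowed all lifts. The proofs of Theorem A and Proposition D are unchanged if only lifts nearest to $p$ are allowed, because $x_r$ and $(1,0,v)$ are such lifts.

### 5.2. Compact subsets of $M$

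Every compact subset of $M$ is the image of a compact subset of $X$. If $g$ attains its length at $ky$, with $k\in\Gamma$, then $k^{-1}gk$ attains its length at $y$. So when $\mathrm{Ric}>0$, Theorem B shows that only finitely many *conjugacy classes* attain their length over a given compact subset of $M$.

The number of *elements* can be infinite. Nabonnand [N] constructed a complete metric with $\mathrm{Ric}>0$ on $\mathbb R^3\times S^1$ of the form
$$
dr^2+\alpha(r)^2g_{S^2}+\beta(r)^2dt^2 .
$$
Lift it to $\mathbb R^3\times\mathbb R$ and take the product with the unit sphere $S^2$. The isometries
$$
(z,t,w)\mapsto(z,\ m+\sigma t,\ \sigma w),\qquad m\in\mathbb Z,\quad\sigma=\pm1,
$$
form a group acting freely and properly discontinuously, and the quotient has $\mathrm{Ric}>0$. Each of the infinitely many elements with $\sigma=-1$ moves every point by at least $\pi$, and moves $(0,m/2,w)$ by exactly $\pi$. All these points project into the compact image of $\{0\}\times[0,1]\times S^2$.

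### 5.3. A smaller exponent

Under the hypotheses of Theorem A one also has
$$
[\Gamma:\Gamma_\delta]\le4en\,(1+2/\delta)^{n-1}.
$$
To see this, repeat the proof with the $(m+1)N$ points $g_ix_{(1+2k\delta)r}$, where $0\le k\le m$. Points with different $k$ are at least $2\delta r$ apart, because $\rho$ is $\Gamma$-invariant and $1$-Lipschitz. For large $r$, Lemma 2 applies with $s=(\delta-\varepsilon)r$ and $R=(2+\delta+4m\delta)r$. Writing $A=1+2/\delta$ and letting $\varepsilon\to0$, we get
$$
(m+1)N\le(A+4m)^n .
$$
For $m=\lfloor A/(4n)\rfloor$, the right side is at most $eA^n$ and $m+1>A/(4n)$. This gives the bound.

This refinement, like the index form of Theorem A, uses only the statement of Lemma 2, so it could also be obtained from volume comparison.
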